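\documentclass[12pt, letterpaper]{article}
\usepackage{amsfonts, amssymb, amsmath, latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand\AAA{\mathcal{A}}
\newcommand\BB{\mathcal{B}}
\newcommand\CC{\mathcal{C}}
\newcommand\DD{\mathcal{D}}
\newcommand\EE{\mathcal{E}}
\newcommand\HH{\mathcal{H}}
\newcommand\PP{\mathcal{P}}
\newcommand\RR{\mathcal{R}}
\newcommand\WW{\mathcal{W}}
\newcommand\ZZ{\mathcal{Z}}
\newcommand\RRR{\mathbb{R}}
\newcommand\zero{\mathbf{0}}
\newcommand\one{\mathbf{1}}
\newcommand\ZFC{\mathrm{ZFC}}
\newcommand\sa{\mathrm{sa}}
\newcommand\bd{\mathrm{bd}}
\newcommand\Irrmm{\mathrm{Irr}_{\mathrm{mm}}}
\newcommand\bbbb{\mathfrak{b}}
\newcommand\cccc{\mathfrak{c}}
\newcommand\dddd{\mathfrak{d}}
\newcommand\rrrr{\mathfrak{r}}
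\newcommand\sym{\mathbin{\Delta}}

\newenvironment{proof}{\textbf{Proof.}}{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\medskip\textbf{Proof of #1.}}{\hfill$\Box$\medskip}

\begin{document}

\title{Large Maximal Irredundant Sets\\ in Boolean Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $\ZFC$, we construct for each infinite $\kappa$ a boolean algebra of
pi-weight $\kappa$ whose maximal irredundant sets all have size $2^\kappa$.
It is atomic when $\kappa$ is uncountable, and is the Cohen algebra when
$\kappa = \aleph_0$. For countable pi-weight, the least size of a maximal
irredundant set can be any cardinal from $\aleph_0$ to $2^{\aleph_0}$.
\end{abstract}

\section{Introduction}

We first fix our terminology, which mostly follows Kunen \cite{Kunen}.
For background on boolean algebras, see Koppelberg \cite{Kop}.

\begin{notation}
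The letters $\AAA, \BB, \CC, \DD, \RR$ stand for boolean algebras,
and an inclusion between two of them is an inclusion of a sub-algebra.
We write $b'$ for the complement of $b$, and $a \sym b$ for the symmetric
difference. The sub-algebra generated by a set $\EE$ is $\sa(\EE)$.
Also, $\cccc = 2^{\aleph_0}$.
\end{notation}

\begin{definition}
A subset of $\BB$ is \emph{dense} iff it has a non-zero member below each
non-zero element of $\BB$. The least size of a dense subset is
the \emph{pi-weight}, $\pi(\BB)$.
\end{definition}

\begin{definition}
A set $\EE \subseteq \BB$ is \emph{irredundant} iff no $e \in \EE$ belongs
to $\sa(\EE \setminus \{e\})$. The least size of a maximal irredundant subset
of $\BB$ is called $\Irrmm(\BB)$.
\end{definition}

The two cardinals are related by a result of McKenzie
(see \cite{Kop}, Proposition 4.23, or \cite{Kunen}, Lemma 1.10):

\begin{lemma}
\label{lemma-dense}
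Every maximal irredundant subset of $\BB$ generates a dense sub-algebra.
Hence, for infinite $\BB$,
\[
\pi(\BB) \le \Irrmm(\BB) \le |\BB| \le 2^{\pi(\BB)} \ \ .
\]
\end{lemma}

The first inequality can be an equality even when $\BB$ is large.
This happens for power set algebras, and Monk \cite{Monk} found an
atomless $\BB$ of size $\cccc$ with $\Irrmm(\BB) = \aleph_0$.
He asked (Problem 1) whether equality always holds.
Kunen showed that consistently it does not
(\cite{Kunen}, Theorems 1.14 and 3.10). Here $\bbbb_\kappa$, $\dddd_\kappa$,
and $\rrrr_\kappa$ are the bounding, dominating, and reaping numbers at $\kappa$.

\begin{theorem}[Kunen]
\label{thm-kunen}
Suppose that $\dddd_{\omega_1} \le \rrrr_{\omega_1}$, as is the case when
$2^{\aleph_1} = \aleph_2$. Then some atomic $\BB$ of size $\dddd_{\omega_1}$
has $\pi(\BB) = \aleph_1 < \bbbb_{\omega_1} \le \Irrmm(\BB)$.
\end{theorem}

He left open whether any hypothesis is needed.
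Raghavan and Shelah \cite{RS} later proved that
$\dddd_\kappa \le \rrrr_\kappa$ for regular $\kappa \ge \beth_\omega$,
but their argument does not reach $\omega_1$, and we know of no earlier
$\ZFC$ answer to Monk's question.
Without deciding whether $\dddd_{\omega_1} \le \rrrr_{\omega_1}$,
we shall show in $\ZFC$ that the gap can be as large as
Lemma \ref{lemma-dense} permits, at every pi-weight:

\begin{theorem}
\label{thm-main}
For every infinite cardinal $\kappa$, there is a $\BB$ with
$\pi(\BB) = \kappa$ and $\Irrmm(\BB) = 2^\kappa$.
If $\kappa$ is uncountable, then $\BB$ can be atomic.
If $\kappa = \aleph_0$, then $\BB$ can be the Cohen algebra, that is,
the algebra of regular open subsets of $\RRR$.
\end{theorem}

The two cases must be treated differently, since an atomic $\BB$ with
$\aleph_0$ atoms has $\Irrmm(\BB) = \aleph_0$ (\cite{Kunen}, Lemma 2.3).
For countable pi-weight, we can also determine all the possible values:

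\begin{theorem}
\label{thm-range}
Whenever $\aleph_0 \le \lambda \le \cccc$, there is an atomless $\BB$ with
$\pi(\BB) = \aleph_0$ and $\Irrmm(\BB) = \lambda$.
\end{theorem}

For regular uncountable pi-weight, we get all values from $\dddd_\kappa$ on:

\begin{theorem}
\label{thm-dom}
Let $\kappa$ be regular and uncountable, and let
$\dddd_\kappa \le \lambda \le 2^\kappa$.
Then there is a $\BB \subseteq \PP(\kappa)$ such that $\BB$ contains all
finite sets, all infinite members of $\BB$ have size $\kappa$, and
$\Irrmm(\BB) = |\BB| = \lambda$.
\end{theorem}

Taking $\kappa = \omega_1$ and $\lambda = \dddd_{\omega_1}$ removes the
hypothesis from Theorem \ref{thm-kunen} and raises its lower bound from
$\bbbb_{\omega_1}$ to $\dddd_{\omega_1}$.
This $\lambda$ is the least possible: by \cite{Kunen}, Lemma 3.11, if
$\BB \subseteq \PP(\omega_1)$ contains all finite sets and no countably
infinite set, and $|\BB| < \dddd_{\omega_1}$, then $\Irrmm(\BB) = \aleph_1$.
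We have not settled the remaining intermediate values:

\begin{question}
If $\aleph_0 < \kappa < \lambda < 2^\kappa$, must there be a $\BB$ with
$\pi(\BB) = \kappa$ and $\Irrmm(\BB) = \lambda$?
\end{question}

Section \ref{sec-remarks} attaches a graph to an irredundant set;
all our lower bounds use it.
The atomic algebras are built in Section \ref{sec-atomic}.
Section \ref{sec-cohen} handles the Cohen algebra, and
Section \ref{sec-tame} proves Theorem \ref{thm-range}.

\section{Remarks on Irredundant Sets}
\label{sec-remarks}

Say that $a$ \emph{separates} a pair of ultrafilters iff it belongs to
exactly one of them. The next lemma is well known; see
Koszmider \cite{Kosz}, \S5, for its connection with biorthogonal systems.

\begin{lemma}
\label{lemma-pair}
Let $\EE \subseteq \BB$ and $e \in \BB$. Then $e \notin \sa(\EE)$ iff some
pair of ultrafilters on $\BB$ is separated by $e$ and by no member of $\EE$.
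\end{lemma}
\begin{proof}
The elements that fail to separate a given pair form a sub-algebra, which
proves $\leftarrow$. If $e \notin \sa(\EE)$, then
$\{d \in \sa(\EE) : d \ge e \text{ or } d \ge e'\}$ has the finite
intersection property. Extend it to an ultrafilter on $\sa(\EE)$.
Every member of this ultrafilter meets both $e$ and $e'$, so it has two
extensions to $\BB$ which are separated by $e$.
\end{proof}

\begin{definition}
\label{def-edge}
Let $\EE$ be irredundant, and let $\CC = \sa(\EE)$.
For each $e \in \EE$, choose one pair $\{x,y\}$ of ultrafilters on $\CC$
that is separated by $e$ and by no other member of $\EE$.
The chosen pairs are the \emph{edges}, and $x,y$ are the \emph{ends} of the
edge $\{x,y\}$. For $a \in \CC$, let $\partial a$ be the set of edges
separated by $a$.
\end{definition}

If $a \in \sa(\WW)$, where $\WW \subseteq \EE$ is finite, then $a$ can only
separate edges chosen for members of $\WW$.
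So, \emph{each $\partial a$ is finite}. Also observe that
$\partial(a \sym b) = \partial a \sym \partial b$ and
$\partial(a \wedge b) \subseteq \partial a \cup \partial b$, and that
for each edge $g$ there is an $e \in \EE$ with $\partial e = \{g\}$.

Maximality will be used only through Lemma \ref{lemma-dense} and the following:

\begin{lemma}
\label{lemma-cut}
Let $\EE$ be maximally irredundant in $\BB$, and let
$c \in \BB \setminus \sa(\EE)$. Then there are an edge $\{x,y\}$ and
elements $v \in x$ and $w \in y$ such that $v \le c$ and $w \le c'$.
\end{lemma}
\begin{proof}
Suppose not, and consider any $e \in \EE$, with edge $\{x,y\}$.
Each of $x,y$ is compatible with at least one of $c,c'$.
By our supposition, it cannot be that one of them is incompatible with $c$
and the other with $c'$. So, both are compatible with $c$, or both with $c'$.
Thus $x,y$ extend to ultrafilters on $\BB$ not separated by $c$, and
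Lemma \ref{lemma-pair} gives $e \notin \sa((\EE \setminus \{e\}) \cup \{c\})$.
Since also $c \notin \sa(\EE)$, the set $\EE \cup \{c\}$ is irredundant,
a contradiction.
\end{proof}

\section{Some Atomic Boolean Algebras}
\label{sec-atomic}

In this section, $\kappa$ is uncountable and $\AAA$ is the finite-cofinite
algebra on $\kappa$. A \emph{partition} will mean a partition of $\kappa$
into countable sets, called its \emph{blocks}.

The plan is Kunen's: add to $\AAA$ an independent family which contains
unions of blocks for every partition. He chooses these sets one at a time,
using the reaping number to keep them independent.
We shall choose them all at once, and obtain independence from their
traces on stationary sets.

\begin{definition}
A sequence $\langle J_\alpha : \alpha < \lambda \rangle$ of subsets of $\kappa$
is \emph{uniformly independent} iff for all disjoint finite
$p, q \subseteq \lambda$, the set
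$J_{p,q} = \bigcap_{\alpha \in p} J_\alpha \cap \bigcap_{\alpha \in q} J'_\alpha$
has size $\kappa$.
\end{definition}

The next lemma plays the role of Lemmas 4.3--4.5 of \cite{Kunen}.

\begin{lemma}
\label{lemma-blocks}
Assume that $\lambda > \kappa$, that
$\langle J_\alpha : \alpha < \lambda \rangle$ is uniformly independent, and that
\[
\text{for each partition, $\lambda$ of the $J_\alpha$ are unions of its blocks.}
\tag{$\ast$}
\]
Let $\BB = \sa(\AAA \cup \{J_\alpha : \alpha < \lambda\})$.
Then $\BB$ is atomic, $\pi(\BB) = \kappa$, all infinite members of $\BB$ have
size $\kappa$, and $\Irrmm(\BB) = |\BB| = \lambda$.
\end{lemma}
\begin{proof}
Clearly $\BB$ is atomic, with $\pi(\BB) = \kappa$ and $|\BB| = \lambda$.
For $S \subseteq \lambda$, let
$\BB_S = \sa(\AAA \cup \{J_\alpha : \alpha \in S\})$.
An infinite $u \in \BB_S$ contains all but finitely many points of some
$J_{p,q}$ with $p,q \subseteq S$. So, $|u| = \kappa$, and $u$ meets both
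$J_\alpha$ and $J'_\alpha$ whenever $\alpha \notin S$.

Suppose that $\EE$ is maximally irredundant in $\BB$ and $|\EE| < \lambda$.
Let $\CC = \sa(\EE)$, and choose edges as in Definition \ref{def-edge}.
By Lemma \ref{lemma-dense}, $\AAA \subseteq \CC$.
Fix $S$ with $|S| < \lambda$ and $\CC \subseteq \BB_S$.

Call $\delta, \varepsilon \in \kappa$ adjacent iff the principal ultrafilters
at $\delta$ and $\varepsilon$ form an edge. Each $\delta$ has only finitely
many neighbors, because $\partial\{\delta\}$ is finite. So, the connected
components of this graph are countable. By $(\ast)$, there is an
$\alpha \notin S$ such that $J_\alpha$ is a union of components.

Every member of $\CC$ contained in $J_\alpha$ or in $J'_\alpha$ is finite.
In particular, $J_\alpha \notin \CC$. Apply Lemma \ref{lemma-cut} to get an
edge $\{x,y\}$, with $v \in x$ and $w \in y$ such that $v \subseteq J_\alpha$
and $w \subseteq J'_\alpha$. Then $v$ and $w$ are finite, so $x$ and $y$ are
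principal. Thus a point of $J_\alpha$ is adjacent to a point of $J'_\alpha$,
contrary to the choice of $\alpha$.
\end{proof}

To arrange $(\ast)$, fix pairwise disjoint sets $T_\xi \subseteq \kappa$,
for $\xi < \kappa$, such that each $T_\xi$ is a stationary subset of some
regular uncountable $\theta_\xi \le \kappa$. These exist by Solovay's theorem
that a stationary subset of a regular uncountable $\theta$ splits into $\theta$
stationary sets (see \cite{Jech}, Chapter 8).
If $\kappa$ is regular, we split $\kappa$ itself, so all $\theta_\xi = \kappa$.
If $\kappa$ is singular, then for each infinite cardinal $\mu < \kappa$ we split
$\mu^+ \setminus \mu$ into $\mu^+$ stationary subsets of $\mu^+$;
this yields $\kappa$ sets in all.

\begin{definition}
A map $m : \kappa \to \kappa$ is \emph{good} iff for each $\xi < \kappa$,
the set of fixed points of $m$ contains a club subset of $\theta_\xi$.
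\end{definition}

\begin{lemma}
\label{lemma-good}
Let $\lambda \le 2^\kappa$, and let $m_\alpha$ be good for each
$\alpha < \lambda$. Then there is a uniformly independent
$\langle J_\alpha : \alpha < \lambda \rangle$ such that each $J_\alpha$ is a
union of fibers of $m_\alpha$.
\end{lemma}
\begin{proof}
By Hausdorff \cite{Hau}, there is a uniformly independent sequence
$\langle H_\alpha : \alpha < \lambda \rangle$. Define
\[
J_\alpha = m_\alpha^{-1} \Big( \bigcup \{ T_\xi : \xi \in H_\alpha \} \Big) \ \ .
\]
Fix disjoint finite $p,q \subseteq \lambda$. For each $\xi$, stationarity
gives a $\delta_\xi \in T_\xi$ that is fixed by $m_\alpha$ for all
$\alpha \in p \cup q$. For these $\alpha$, we have $\delta_\xi \in J_\alpha$ iff
$\xi \in H_\alpha$. So, $\xi \mapsto \delta_\xi$ maps $H_{p,q}$ one-to-one into
$J_{p,q}$.
\end{proof}

\begin{proofof}{Theorem \ref{thm-main} for uncountable $\kappa$}
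Given a partition $P$, let $m_P(\delta)$ be the least element of the block of
$\delta$. Then $m_P(\delta) \le \delta$, and the fibers of $m_P$ are the blocks,
which are countable. By the pressing down lemma,
$\{\delta < \theta : m_P(\delta) < \delta\}$ is non-stationary in every regular
uncountable $\theta \le \kappa$. Hence $m_P$ is good.
There are $2^\kappa$ partitions, so we can list the $m_P$ as
$\langle m_\alpha : \alpha < 2^\kappa \rangle$, with each one repeated
$2^\kappa$ times. The $J_\alpha$ from Lemma \ref{lemma-good} then satisfy
$(\ast)$, and Lemma \ref{lemma-blocks} applies.
\end{proofof}

\begin{proofof}{Theorem \ref{thm-dom}}
Recall that $\dddd_\kappa > \kappa$. Fix a family $G$ of $\dddd_\kappa$
functions from $\kappa$ to $\kappa$ such that every such function is dominated
everywhere by a member of $G$. (Start with an eventually dominating family,
and take maxima with constant functions.) For $g \in G$, let
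\[
C_g = \{\gamma < \kappa : \forall \delta < \gamma \; [g(\delta) < \gamma]\}
\qquad \text{and} \qquad
m_g(\delta) = \max(C_g \cap (\delta + 1)) \ \ .
\]
Then $C_g$ is a club containing $0$, and $m_g$ fixes its members, so $m_g$ is good.

Given a partition, choose $g \in G$ such that each $g(\delta)$ is an upper
bound for the block of $\delta$. If $\delta < \varepsilon$ are in the same block,
then $C_g$ misses $(\delta, \varepsilon]$, so $m_g(\delta) = m_g(\varepsilon)$.
Thus each fiber of $m_g$ is a union of blocks.
Now list the $m_g$ in type $\lambda$, with each one repeated $\lambda$ times,
and apply Lemmas \ref{lemma-good} and \ref{lemma-blocks}.
\end{proofof}

\section{The Cohen Algebra}
\label{sec-cohen}

From now on, $\RR$ is the algebra of regular open subsets of $\RRR$.
It is complete and atomless, $\pi(\RR) = \aleph_0$, and $|\RR| = \cccc$.
An \emph{interval} is a non-empty bounded open interval, and $\overline{a}$ is the
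closure of $a$ in $\RRR$. With a view to Section \ref{sec-tame},
we prove our lower bound for all sub-algebras of $\RR$ that contain enough
infinite joins of a special kind.

\begin{notation}
Fix $\lambda$ with $\aleph_0 \le \lambda \le \cccc$, and fix $L \subseteq \RRR$
with exactly $\lambda$ points in each interval.
Let $h_l = (-\infty, l)$ and $\HH = \{h_l : l \in L\}$.
Also fix a family $\ZZ$ of $\cccc$ almost disjoint subsets of $\omega$,
each containing infinitely many even and infinitely many odd numbers.
\end{notation}

\begin{definition}
\label{def-sparse}
A family $\langle a_s : s \in [\omega]^{<\omega} \rangle$ of pairwise disjoint,
non-zero, bounded elements of $\RR$ is \emph{sparse} iff:
\begin{enumerate}
\item For each $\epsilon > 0$, all but finitely many $a_s$ have diameter less
than $\epsilon$.
\item Each $\overline{a_s}$ has at most one point in the closure of
$\bigcup_{t \ne s} a_t$.
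\end{enumerate}
For such a family and $Z \in \ZZ$, let $c_Z = \bigvee \{a_s : s \subseteq Z\}$,
computed in $\RR$. An algebra $\BB \subseteq \RR$ is \emph{rich} iff for
every sparse family of elements of $\BB$, there are $\cccc$ sets $Z \in \ZZ$
with $c_Z \in \BB$.
\end{definition}

\begin{lemma}
\label{lemma-rich}
If $\sa(\HH) \subseteq \BB \subseteq \RR$ and $\BB$ is rich, then
$\Irrmm(\BB) \ge \lambda$.
\end{lemma}

Until this lemma is proved, fix such a $\BB$, and assume that $\EE$ is maximally
irredundant in $\BB$, with $|\EE| < \lambda$. Let $\CC = \sa(\EE)$, and choose
edges as in Definition \ref{def-edge}. By Lemma \ref{lemma-dense}, $\CC$ is
dense in $\BB$, and hence in $\RR$. So, $\CC$ is atomless, and
$|\CC| = |\EE| < \lambda$. We shall contradict Lemma \ref{lemma-cut} with some
$c_Z$. The idea is that whenever an edge leaves one of the $a_s$, further
members of the family will accumulate at its other end.

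An ultrafilter $x$ on $\CC$ \emph{lies in} $u \in \CC$ iff $u \in x$.
An edge is \emph{inside} $u$ iff both its ends lie in $u$.
An edge in $\partial u$ has an \emph{inner end}, which lies in $u$, and an
\emph{outer end}, which does not.
An edge $\{x,y\}$ is \emph{long} iff
$\overline{v} \cap \overline{w} = \emptyset$ for some $v \in x$ and $w \in y$.

\begin{lemma}
\label{lemma-long}
There is a long edge inside every bounded non-zero $u \in \CC$.
\end{lemma}
\begin{proof}
Suppose not. Then compactness of $\overline{u}$ gives, for each edge
$g = \{x,y\}$ inside $u$, a real $p_g$ which is in
$\overline{v} \cap \overline{w}$ for all $v \in x$ and $w \in y$.
Since $\CC$ is atomless and $\partial u$ is finite, there is a non-zero
$u_1 \le u$ in $\CC$ in which no end of an edge from $\partial u$ lies.
There are $\lambda$ intervals $J \subseteq u_1$ whose endpoints are in $L$
and differ from all the $p_g$. They belong to $\BB$, so we may fix one in
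$\BB \setminus \CC$.

By Lemma \ref{lemma-cut}, there is an edge $g = \{x,y\}$, with $v \in x$ and
$w \in y$ such that $v \subseteq J$ and $w \cap J = \emptyset$.
Since $x$ lies in $u_1$, we have $g \notin \partial u$, so $g$ is inside $u$.
But then $p_g \in \overline{v} \cap \overline{w} \subseteq \overline{J} \setminus J$,
so $p_g$ is an endpoint of $J$, a contradiction.
\end{proof}

If $g$ is an edge inside $u$, and $e$ is the member of $\EE$ with
$\partial e = \{g\}$, call $u \wedge e$ and $u \wedge e'$ the
\emph{sides} of $g$ in $u$. Both are non-zero. If $b$ is either side, then
\[
\partial b = \{g\} \cup
\{f \in \partial u : \text{the inner end of $f$ lies in $b$}\} \ \ .
\tag{\dag}
\]
Call $u \in \CC$ \emph{minimal} iff $1 \le |\partial u| \le |\partial b|$ for all
non-zero $b \le u$ in $\CC$. The next lemma shows that below a minimal
element, $\CC$ is a pseudo-tree algebra in the sense of
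Koppelberg and Monk \cite{KM}; we need nothing from their theory.

\begin{lemma}
\label{lemma-tree}
Assume that $u$ is minimal and $x$ lies in $u$. For each edge $g$ inside $u$,
let $r_g$ be the side of $g$ in $u$ in which $x$ does not lie. Then:
\begin{enumerate}
\item Any two of the $r_g$ are comparable or disjoint.
\item For each $v \in x$, $u \wedge v'$ is below the join of finitely many $r_g$.
\item The ultrafilter $x$ is countably generated.
\end{enumerate}
\end{lemma}
\begin{proof}
First, every $b \in \CC$ with $\zero < b < u$ separates some edge inside $u$.
Otherwise, $\partial b$ and $\partial(u \wedge b')$ would be disjoint subsets of
$\partial u$, each of size at least $|\partial u| \ge 1$.

Now let $b \le u$ be in $\CC \setminus x$, and let $g_1, \ldots, g_n$ list the
edges inside $u$ that $b$ separates. Then
$b \sym r_{g_1} \sym \cdots \sym r_{g_n}$ is below $u$, is not in $x$, and
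separates no edge inside $u$. So it is $\zero$; that is,
$b = r_{g_1} \sym \cdots \sym r_{g_n}$.

Taking $b = u \wedge v'$ proves (2).
Taking $b = r_f \wedge r_g$ shows that $b$ is one of
$\zero$, $r_f$, $r_g$, $r_f \sym r_g$. The last of these is disjoint from $b$,
so (1) follows.

For (3): By (1), the $r_g$ containing a given rational interval form a chain.
Each $r_g$ is in one of these countably many chains, and every chain of open
subsets of $\RRR$ has a countable cofinal subset.
So, some countable set of the $r_g$ is cofinal among all of them.
By (2), their complements, together with $u$, generate $x$.
\end{proof}

\begin{lemma}
\label{lemma-piece}
For each interval $I$, there is a non-zero $a \in \CC$ with
$\overline{a} \subseteq I$ and $|\partial a| \le 2$ such that:
\begin{enumerate}
\item Each outer end of an edge in $\partial a$ is countably generated, and has
a member contained in $I$.
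\item With at most one exception, each such outer end has a member whose closure
misses $\overline{a}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the non-zero $u \in \CC$ with $\overline{u} \subseteq I$, take one with
$k = |\partial u|$ least. If $k = 0$, let $a = u$. Otherwise, $u$ is minimal.
We shall then choose $a \le u$ so that all edges in $\partial a$ are inside $u$;
this gives (1), by Lemma \ref{lemma-tree}(3).

Fix a long edge $g = \{x,y\}$ inside $u$, and $v \in x$ and $w \in y$ with
disjoint closures. If $b_0, b_1$ are the sides of $g$ in $u$, then
$(\dag)$ gives $2k \le |\partial b_0| + |\partial b_1| = k + 2$, so $k \le 2$.
If $k = 1$, let $a$ be the side with $\partial a = \{g\}$.

Assume that $k = 2$, and let $b$ be the side in which $x$ lies.
Then $|\partial b| = 2$, so $b$ is also minimal. The inner end of $g$ with respect
to $b$ is $x$; let $z$ be the inner end of the other edge in $\partial b$.
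Define the $r_f$, for edges $f$ inside $b$, as in Lemma \ref{lemma-tree}, using
$b$ and $x$. There are such edges, by Lemma \ref{lemma-long}.
Now $z$ lies in every $r_f$, since otherwise $(\dag)$ would give
$|\partial r_f| = 1 < k$. So, the $r_f$ form a chain by Lemma \ref{lemma-tree}(1),
and then Lemma \ref{lemma-tree}(2) provides an $f$ with
$a := b \wedge r'_f \le v$. By $(\dag)$, $\partial a = \{f,g\}$, and both these
edges are inside $u$. The outer end of $g$ is $y$, and
$\overline{w} \cap \overline{a} = \emptyset$, so (2) holds.
\end{proof}

\begin{lemma}
\label{lemma-step}
For each interval $I$, there are a non-zero $a \in \CC$ with
$\overline{a} \subseteq I$ and pairwise disjoint intervals
$U_n \subseteq I \setminus a$, for $n \in \omega$, such that:
\begin{enumerate}
\item $\overline{a}$ has at most one point in the closure of $\bigcup_n U_n$.
\item For each outer end $y$ of an edge in $\partial a$, there is an $i < 2$ such
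that every $w \in y$ contains $U_{2n+i}$ for all but finitely many $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $a$ from Lemma \ref{lemma-piece}. If $\partial a = \emptyset$, choose the
$U_n$ within a compact subset of $I \setminus \overline{a}$.

Otherwise, there are one or two outer ends. Each such $y$ is countably generated
and non-principal, so it is generated by a sequence $w_0 > w_1 > \cdots$,
and we may assume that $w_0 \subseteq I \setminus a$.
If there are two outer ends, make their sets $w_0$ disjoint, and make the closure
of one of these sets miss $\overline{a}$.

For each $y$ and $n$, choose an interval of length less than $2^{-n}$ whose closure
is contained in $w_n \wedge w'_{n+1}$. Pass to a subsequence of these intervals
that converges to a point. The closure of its union is contained in
$\overline{w_0}$, and has at most one point outside $w_0$; and the open set $w_0$
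misses $\overline{a}$. Let $\langle U_n : n \in \omega \rangle$ be this
subsequence if there is one outer end, and interleave the two subsequences
if there are two.
\end{proof}

\begin{proofof}{Lemma \ref{lemma-rich}}
Define intervals $I_s$ and elements $a_s \in \CC$ by recursion on $|s|$,
starting with $I_\emptyset = (0,1)$. Given $I_s$, let $a_s$ and the $U_n$ come from
Lemma \ref{lemma-step}. For each $n$ above all members of $s$, let
$I_{s \cup \{n\}}$ be a sub-interval of $U_n$ of length less than $2^{-n}$.

If $s$ is a proper initial segment of $t$, then $a_t$ is contained in one of the
$U_n$ chosen at step $s$. If $s$ is not an initial segment of $t$, then $a_t$ misses
the open set $I_s \supseteq \overline{a_s}$. So, the $a_s$ are disjoint, and
Lemma \ref{lemma-step}(1) shows that they form a sparse family.

Call $Z \in \ZZ$ \emph{exceptional} for $u \in \CC$ iff $u \le c_Z$, but $u$ is not
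below the join of finitely many $a_s$ with $s \subseteq Z$.
For distinct $Y,Z \in \ZZ$,
\[
c_Y \wedge c_Z = \bigvee \{a_s : s \subseteq Y \cap Z\} \ \ ,
\]
which is a finite join. So, at most one $Z$ is exceptional for a given $u$.
Since $|\CC| < \cccc$ and $\BB$ is rich, we can fix a $Z$ with $c_Z \in \BB$
that is not exceptional for any $u$. Then $c_Z \notin \CC$, for otherwise $Z$ would
be exceptional for $c_Z$.

By Lemma \ref{lemma-cut}, there is an edge $\{x,y\}$, with $v \in x$ and $w \in y$
such that $v \le c_Z$ and $w \wedge c_Z = \zero$.
As $Z$ is not exceptional for $v$, we have $a_s \in x$ for some $s \subseteq Z$.
Also $a_s \notin y$, because $a_s \wedge w = \zero$.
So, $y$ is the outer end of an edge in $\partial a_s$.
By Lemma \ref{lemma-step}(2), $a_{s \cup \{n\}} \le w$ for all large $n$ of one
parity. Some such $n$ is in $Z$, and then $a_{s \cup \{n\}} \le w \wedge c_Z$,
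a contradiction.
\end{proofof}

\begin{proofof}{Theorem \ref{thm-main} for $\kappa = \aleph_0$}
The algebra $\RR$ is rich because it is complete.
Apply Lemma \ref{lemma-rich} with $L = \RRR$ and $\lambda = \cccc$.
\end{proofof}

\section{A Rich but Tame Boolean Algebra}
\label{sec-tame}

To prove Theorem \ref{thm-range}, we need a rich algebra in which the chain
$\HH$ is maximally irredundant. Initial segments were used in this way by
Monk for power set algebras (see \cite{Kunen}, Example 1.12).

Let $\bd(b)$ be the topological boundary of $b \in \RR$.
Say that $b$ and $d$ \emph{agree near} $p \in \RRR$ iff $b \cap U = d \cap U$ for
some open $U \ni p$. So, $p \notin \bd(b)$ iff $b$ agrees with $\zero$ or $\one$
near $p$. Boolean operations can be computed locally, because
$b \mapsto b \cap U$ is a complete homomorphism from $\RR$ to the regular open
algebra of $U$.

\begin{definition}
A \emph{jump} of $b \in \RR$ is a point $l \in L$ near which $b$ agrees with
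$h_l$ or with $h'_l$. Then $b$ is \emph{tame} iff every interval that meets
$\bd(b)$ contains a jump of $b$. A sub-algebra of $\RR$ is \emph{tame} iff all
its elements are.
\end{definition}

For example, $\sa(\HH)$ is tame, since each boundary point of one of its
elements is a jump.

\begin{lemma}
\label{lemma-tame-max}
If $\sa(\HH) \subseteq \BB \subseteq \RR$ and $\BB$ is tame, then $\HH$ is
maximally irredundant in $\BB$.
\end{lemma}
\begin{proof}
No element of $\sa(\HH \setminus \{h_l\})$ has $l$ in its boundary, so $\HH$ is
irredundant. Fix $b \in \BB \setminus \HH$; we show that $\HH \cup \{b\}$ is not
irredundant. This is clear if $b$ is $\zero$ or $\one$.
Otherwise $\bd(b) \ne \emptyset$, so $b$ has a jump $l$.
Take $d \in \{b, b'\}$ and $j < l < k$ in $L$ with $d \cap (j,k) = (j,l)$.
Then $h_l = h_j \vee (d \wedge h'_j \wedge h_k)$.
\end{proof}

The next lemma is the reason for the two conditions in
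Definition \ref{def-sparse}.

\begin{lemma}
\label{lemma-tame-step}
Let $\DD \subseteq \RR$ be tame, and let
$\langle a_s : s \in [\omega]^{<\omega} \rangle$ be a sparse family of elements
of $\DD$. Then $\sa(\DD \cup \{c_Z\})$ is tame for all but at most $|\DD|$
of the $Z \in \ZZ$.
\end{lemma}
\begin{proof}
Each element of $\sa(\DD \cup \{c_Z\})$ has the form
$b_Z = w \sym (u \wedge c_Z)$, where $u,w \in \DD$.
If $b_Z$ is not tame, then some rational interval $I$ meets $\bd(b_Z)$ but
contains no jump of $b_Z$. Since $\DD$ is infinite, it is enough to show that
for fixed $u,w,I$, this can happen for at most one $Z$.
So, suppose that it happens for both $Y$ and $Z$, where $Y \ne Z$.

Observe that if $b_Z$ agrees with a member of $\DD$ near $p \in I$, then
$p \notin \bd(b_Z)$; otherwise, tameness of $\DD$ would give jumps of $b_Z$
arbitrarily close to $p$. The same holds for $b_Y$.

Let $F$ be the set of reals all of whose neighborhoods meet infinitely many $a_s$.
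Near a point outside $F$, each of $b_Y, b_Z$ agrees with a member of $\DD$.
So, setting $d = b_Y \sym b_Z = u \wedge (c_Y \sym c_Z)$, we have
\[
\bd(d) \cap I \subseteq F \ \ .
\tag{\ddag}
\]

We claim that $u \wedge a_s = \zero$ whenever $s \subseteq Z$ and
$s \not\subseteq Y$ and $\overline{a_s} \subseteq I$.
If not, then $u \wedge a_s$ is a non-empty bounded open set, so it has at least two
boundary points, both in $\overline{a_s}$. By Definition \ref{def-sparse}(2), one
of them, $p$, has a neighborhood missing all $a_t$ with $t \ne s$.
Then $p \in I \setminus F$, and $d$ agrees with $u \wedge a_s$ near $p$.
So $p \in \bd(d)$, contradicting $(\ddag)$.

Finally, fix any $p \in I$, and an interval $U \ni p$ with
$\overline{U} \subseteq I$. By Definition \ref{def-sparse}(1), all but finitely many
of the $a_s$ that meet $U$ have closure contained in $I$. Also, only finitely many
$s$ are contained in $Y \cap Z$. So, by the claim, $u \wedge a_s$ meets $U$ for only
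finitely many $s \subseteq Z$. Then $b_Z$ agrees with a member of $\DD$ near $p$,
so $p \notin \bd(b_Z)$. Thus $I$ misses $\bd(b_Z)$, a contradiction.
\end{proof}

\begin{proofof}{Theorem \ref{thm-range}}
The Cohen algebra handles $\lambda = \cccc$, so assume that $\lambda < \cccc$.
There are only $\cccc$ sparse families; list them in type $\cccc$, with each one
repeated $\cccc$ times. We define an increasing sequence of tame algebras
$\BB_\alpha \subseteq \RR$, for $\alpha \le \cccc$, with
$|\BB_\alpha| \le \max(\lambda, |\alpha|)$.
Start with $\BB_0 = \sa(\HH)$, and let $\BB_\alpha$ be the union of the earlier
algebras when $\alpha$ is a limit.

Suppose that the family listed at $\alpha$ consists of elements of $\BB_\alpha$.
Since $|\BB_\alpha| < \cccc$, Lemma \ref{lemma-tame-step} gives a $Z \in \ZZ$,
not used at any earlier stage, such that
$\BB_{\alpha+1} := \sa(\BB_\alpha \cup \{c_Z\})$ is tame.
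If the family is not contained in $\BB_\alpha$, let $\BB_{\alpha+1} = \BB_\alpha$.

Let $\BB = \BB_\cccc$. Since $\mathrm{cf}(\cccc) > \omega$, each sparse family in
$\BB$ is contained in some $\BB_\alpha$ with $\alpha < \cccc$, and it is listed
$\cccc$ times after $\alpha$. So, $\BB$ is rich as well as tame, and
Lemmas \ref{lemma-rich} and \ref{lemma-tame-max} give $\Irrmm(\BB) = \lambda$.
The intervals with endpoints in a countable dense subset of $L$ belong to $\BB$ and
are dense in $\RR$, so $\BB$ is atomless and $\pi(\BB) = \aleph_0$.
\end{proofof}

\end{document}
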